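\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{\partial}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Self-similar profiles of a thin film Muskat problem]{A short proof of the classification of self-similar profiles in a thin film Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauren\c{c}ot and Matioc classified the self-similar solutions of the one-dimensional thin film Muskat problem and showed that weak solutions converge to one of them. Short proofs of both theorems are given. Each non-symmetric profile consists of two explicit half-line profiles, and the mass constraints reduce to one equation $W(\sigma_+)+W(\sigma_-)=0$ with $W$ strictly monotone. The continuum of profiles and all thresholds are read off from $W$, while the monotonicity of the energy along the continuum follows from convexity.
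\end{abstract}

\maketitle

\section{Introduction}

This note gives a new and elementary proof of the results of Lauren\c{c}ot and Matioc \cite{LM17} on the long-term dynamics of the system
\begin{equation}\label{eq:TFM}
\left\{
\begin{array}{rcl}
\p_t \phi & = & \p_x\big( \phi\, \p_x ( (1+R) \phi +R \psi )\big),\\[1ex]
\p_t \psi & = & R_\mu\,\p_x\big( \psi\, \p_x ( \phi + \psi )\big),
\end{array}
\right.
\qquad (t,x)\in (0,\infty)\times \R .
\end{equation}
The unknowns $\phi\ge0$ and $\psi\ge 0$ are the heights of two thin fluid layers spreading under gravity in a porous medium, the lighter one on top. The constants $R>0$ and $R_\mu>0$ encode the densities and viscosities.

\medskip
\paragraph{\bf The thin film Muskat problem}
System \eqref{eq:TFM} was derived from Muskat's model \cite{Mu34} in \cite{EMM12}, and it also describes seawater intrusion \cite{JM14}. Weak solutions on the line were built in \cite{LM13} from a Wasserstein gradient flow structure. For $\psi=0$ one recovers the porous medium equation, whose solutions approach a Barenblatt profile determined by their mass \cite{CT00}.

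\medskip
\paragraph{\bf Self-similar solutions}
With two fluids the masses need not determine the profile. It is shown in \cite{LM17} that there is exactly one even profile (see also \cite{WM00}), and that for large or small $R_\mu$ it lies on a curve of otherwise non-symmetric profiles. The proof sorts the possible supports into cases, which lead to algebraic systems of three, four and five equations. The curve comes from the implicit function theorem, its end points require a further case analysis, and the energy is differentiated along it by a long computation. We know of no other proof. In two space dimensions the steady state is unique and minimizes a convex energy \cite{ACCL19}.

Our proof rests on two observations. First, on each half-line both pressures attain their minimum wherever the corresponding fluid is present. Every profile therefore satisfies a convexity inequality, which yields both the uniqueness of the even profile and the monotonicity of the energy. Second, the two halves of a non-symmetric profile interact only through their common value at the origin and the total masses. Scaling this value out separates the variables and leaves one monotone function to be inverted.

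Several ingredients are borrowed, and are proved again below. The exchange symmetry of Lemma~\ref{L:sym}, the piecewise quadratic form of the profiles, and the fact that the even profile minimizes the energy are from \cite{LM17}, whose appendix also uses scaling to eliminate an unknown. Monotonicity arguments close to Lemma~\ref{L:shape} appear in \cite[Lemma~3.1]{LM17} and \cite[Section~3]{ACCL19}. Lemma~\ref{L:convex} adapts the usual expansion of the energy around a Barenblatt profile, cf.\ \cite{CT00}, by allowing one Lagrange multiplier on each half-line.

\medskip
\paragraph{\bf Large time behavior}
For the convergence theorem we keep the strategy of \cite{LM17}: an energy level contains at most two profiles, and a trajectory cannot oscillate between them. We carry it out along well chosen times. This replaces the space-time compactness argument and the evolution equation for the second moment by one integration by parts.

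\medskip
\paragraph{\bf Outline}
Section~\ref{S:main} fixes the notation and states the two theorems. The classification is proved in Section~\ref{S:prof} and the convergence in Section~\ref{S:asym}. Numbered references to \cite{LM17} follow its arXiv version.

\section{Main results}\label{S:main}

\subsection{Alternative formulations}
Let $(\phi,\psi)$ solve \eqref{eq:TFM} with masses $m_\phi,m_\psi>0$, and put $\eta^2:=m_\phi/m_\psi$ with $\eta>0$. The functions
\[
(f,g)(t,x):=e^{t/3}\Big(\frac{\phi}{m_\phi},\frac{\psi}{m_\psi}\Big)\Big(\frac{e^t-1}{m_\psi},xe^{t/3}\Big)
\]
have unit mass and solve
\begin{equation}\label{RS}
\left\{
\begin{array}{rcl}
\p_t f&=&\p_x\big( f\, \p_x(\eta^2 (1+R) f + R g + x^2/6)\big),\\[1ex]
\p_t g&=&\p_x\big( g\, \p_x(\eta^{2}R_\mu f + R_\mu g + x^2/6)\big).
\end{array}
\right.
\end{equation}
Self-similar profiles of \eqref{eq:TFM} correspond to stationary solutions of \eqref{RS}. Let $\cK$ be the set of non-negative functions in $L_1(\R,(1+x^2)dx)\cap L_2(\R)$ with integral one. With $\Theta:=R/(\eta^2R_\mu)$, the energy of $(f,g)\in\cK^2$ is
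\[
\E_*(f,g):=\frac{\eta^2}{2}\|f\|_2^2+\frac R2\|\eta f+\eta^{-1}g\|_2^2+\frac16\int_\R x^2(f+\Theta g)\,dx .
\]

It is convenient to work with $z=(u,v):=6R_\mu(\eta^2f,g)$. We write $\cZ$ for the image of $\cK^2$, so that $\int_\R u\,dx=6R_\mu\eta^2$ and $\int_\R v\,dx=6R_\mu$ on $\cZ$. In terms of the \emph{pressures}
\[
p:=(1+R)u+Rv+R_\mu x^2,\qquad q:=u+v+x^2,
\]
system \eqref{RS} reads $6R_\mu\p_tu=\p_x(u\p_xp)$, $6\p_tv=\p_x(v\p_xq)$. Moreover, $36R_\mu^2\eta^2\E_*(f,g)$ equals $E(z):=Q(z)+M(z)$, where
\[
Q(z):=\frac12\int_\R\big(u^2+R(u+v)^2\big)\,dx,\qquad M(z):=\int_\R x^2(R_\mu u+Rv)\,dx .
\]
Note that $\sqrt Q$ is an equivalent norm on $L_2(\R,\R^2)$. If $z,\tilde z\in\cZ$ and $p,q$ are the pressures of $z$, then
\begin{equation}\label{expand}
E(\tilde z)-E(z)=Q(\tilde z-z)+\int_\R \big[p\,(\tilde u-u)+Rq\,(\tilde v-v)\big]\,dx .
\end{equation}

A \emph{steady state} is a pair $z\in\cZ\cap H^1(\R,\R^2)$ such that
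\begin{equation}\label{ststa}
u\,\p_xp=v\,\p_xq=0\qquad\text{a.e. in }\R .
\end{equation}
The same name is used for the corresponding pair $(F,G)\in\cK^2$. These are exactly the stationary solutions of \eqref{RS} in $\cK^2\cap H^1(\R,\R^2)$, because a constant integrable flux vanishes.

\subsection{Main results}
Define the following functions of $(R,\eta)$:
\[
R_\mu^0:=R+\frac{\eta^2}{1+\eta^2},\quad R_\mu^+:=R+\Big(\frac{1+\eta^2}{\eta^2}\Big)^2,\quad
R_\mu^-:=\frac{R^3(1+R)}{R^3+(\eta^2(1+R)+R)^2}.
\]
Two more thresholds, $R_\mu^M\in(R+1,\infty)$ and $R_\mu^m\in(0,R)$, are defined by
\begin{align}
\sqrt{R_\mu^M-R}\,\bigg(\eta^2-\sqrt{\frac{1+R}{R_\mu^M}}\bigg)&=1+\eta^2,\label{RM}\\
\sqrt{1+R-R_\mu^m}\,\bigg(\sqrt{\frac{R}{R_\mu^m}}-\eta^2\frac{1+R}{R}\bigg)&=1+\eta^2\frac{1+R}{R}.\label{Rm}
\end{align}

\begin{thm}[Classification of self-similar profiles]\label{T:1}
Let $R,R_\mu,\eta>0$. Equations \eqref{RM} and \eqref{Rm} are uniquely solvable in the indicated intervals, and $R_\mu^m<R_\mu^-<R_\mu^+<R_\mu^M$. There are $\ell_+\ge0$ and a family $(F_\ell,G_\ell)_{\ell\in\Lambda}$, $\Lambda:=[-\ell_+,\ell_+]$, of pairwise distinct, compactly supported steady states with the following properties.
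\begin{itemize}
\item[$(i)$] $(F_0,G_0)$ is even, and no other steady state is.
\item[$(ii)$] $\ell_+>0$ if and only if $R_\mu\notin[R_\mu^-,R_\mu^+]$. The reflection of $(F_\ell,G_\ell)$ is $(F_{-\ell},G_{-\ell})$. The family is continuous on $\Lambda$ and analytic on $(-\ell_+,\ell_+)$.
\item[$(iii)$] Every steady state belongs to the family.
\item[$(iv)$] $\ell\mapsto\E_*(F_\ell,G_\ell)$ is strictly decreasing on $[-\ell_+,0]$ and strictly increasing on $[0,\ell_+]$.
\item[$(v)$] If $|\ell|<\ell_+$, then $F_\ell$ or $G_\ell$ has a disconnected support.
\item[$(vi)$] If $|\ell|=\ell_+$ and $R_\mu\notin(R_\mu^m,R_\mu^M)$, then both supports are connected.
\item[$(vii)$] If $|\ell|=\ell_+$ and $R_\mu\in(R_\mu^m,R_\mu^-)\cup(R_\mu^+,R_\mu^M)$, then $F_\ell$ or $G_\ell$ has a disconnected support.
\end{itemize}
\end{thm}

This is \cite[Theorem~2.1]{LM17}. Its item $(vii)$ is printed with $\cap$ in place of $\cup$, and we prove the intended statement. Item $(ii)$ has the same meaning as in \cite[Proposition~3.9]{LM17}: the profiles are explicit piecewise quadratic functions determined by six break points, and these points are continuous on $\Lambda$ and real-analytic in its interior. The family is also continuous with values in $H^1(\R,\R^2)$.

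The second result is \cite[Theorem~2.2]{LM17}. Weak solutions are defined in Section~\ref{S:weak}.

\begin{thm}[Convergence towards a steady state]\label{T:2}
Let $R,R_\mu,\eta>0$, and let $(f,g)$ be a weak solution of \eqref{RS} with initial data in $\cK^2$. Then there is $\ell\in\Lambda$ such that
\[
\lim_{t\to\infty}(f(t),g(t))=(F_\ell,G_\ell)\quad\text{in } L_1(\R,(1+x^2)dx,\R^2)\cap L_2(\R,\R^2).
\]
If the solution is even in $x$, as are those of \cite[Theorem~4.1]{LM17} with even initial data, then $\ell=0$.
\end{thm}

\section{Self-similar profiles}\label{S:prof}

\subsection{First properties}
We begin with the thresholds. Equation \eqref{RM} says that $\Phi(R_\mu^M)=\eta^2$, where
\begin{equation}\label{Phi}
\Phi(\rho):=\frac{1+\eta^2}{\sqrt{\rho-R}}+\sqrt{\frac{1+R}{\rho}},\qquad \rho>R .
\end{equation}
The function $\Phi$ decreases strictly to zero and $\Phi(R_\mu^+)>\eta^2$. Hence $R_\mu^M$ exists, is unique, and $R_\mu^0<R+1<R_\mu^+<R_\mu^M$.

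Next, put $\eta_1^2:=R/((1+R)\eta^2)$. Substitution shows that the decreasing map $\rho\mapsto R(1+R)/\rho$ sends $R_\mu^0(R,\eta_1)$ to $R_\mu^0(R,\eta)$ and $R_\mu^+(R,\eta_1)$ to $R_\mu^-(R,\eta)$. It also maps $(R+1,\infty)$ onto $(0,R)$ and turns \eqref{RM} for $\eta_1$ into \eqref{Rm} for $\eta$. Thus $R_\mu^m$ exists, is unique, is the image of $R_\mu^M(R,\eta_1)$, and $R_\mu^m<R_\mu^-<R_\mu^0$.

\begin{lemma}\label{L:sym}
It suffices to prove Theorem~\ref{T:1} for $R_\mu\ge R_\mu^0$.
\end{lemma}

\begin{proof}
Let $R_{\mu,1}:=R(1+R)/R_\mu$ and $\nu:=(\eta^2R_\mu/R)^{1/3}$. For $(F,G)\in\cK^2$ set $(F_1,G_1)(x):=\nu\,(G,F)(\nu x)$. With $y=\nu x$ we have
\begin{align*}
\eta_1^2(1+R)F_1(x)+RG_1(x)+x^2/6&=\nu^{-2}\big[R_\mu(\eta^2F+G)(y)+y^2/6\big],\\
R_{\mu,1}(\eta_1^2F_1+G_1)(x)+x^2/6&=\nu^{-2}\big[\eta^2(1+R)F(y)+RG(y)+y^2/6\big].
\end{align*}
So $(F,G)\mapsto(F_1,G_1)$ is a bijection from the steady states for $(R,R_\mu,\eta)$ onto those for $(R,R_{\mu,1},\eta_1)$. It multiplies $\E_*$ by $\nu$, commutes with reflection, and merely dilates and exchanges the two components. If $R_\mu<R_\mu^0(R,\eta)$, then $R_{\mu,1}>R_\mu^0(R,\eta_1)$, and the thresholds correspond as described above.
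\end{proof}

In the rest of this section we assume that $R_\mu\ge R_\mu^0$, and we set
\[
k:=R_\mu-R>0,\qquad \kappa:=\frac{k-1}{1+R},\qquad\text{so that}\qquad 1+\kappa=k-R\kappa=\frac{R_\mu}{1+R}.
\]
Let $z$ be a steady state. The derivative of an $H^1$-function vanishes a.e.\ on its zero set. Together with \eqref{ststa}, this determines all derivatives almost everywhere:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 &\p_xu/(2x)&\p_xv/(2x)&\p_xp/(2x)&\p_xq/(2x)\\ \hline
u>0,\ v>0& -k&k-1&0&0\\
u>0,\ v=0& -(1+\kappa)&0&0&-\kappa\\
u=0,\ v>0& 0&-1&k&0\\
u=0,\ v=0& 0&0&R_\mu&1
\end{array}
\end{equation}

\begin{lemma}\label{L:shape}
Let $z$ be a steady state.
\begin{itemize}
\item[$(a)$] The set $\{u>0\}$ is a bounded interval $(-\beta_-,\beta_+)$ containing $0$, and $p=p_0:=\min_\R p$ on it.
\item[$(b)$] Let $x_*:=0$ if $k\le1$ and $x_*:=\beta_+$ if $k>1$. Then $v$ is non-decreasing on $[0,x_*]$ and non-increasing on $[x_*,\infty)$. The mirror statement holds on $(-\infty,0]$.
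\item[$(c)$] On $\{v>0\}\cap\{\pm x\ge0\}$ we have $q=q_\pm:=\min_{\pm x\ge0}q$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{table}, on each half-line $u$ is non-increasing and $p$ is non-decreasing in $|x|$. On $\{u>0\}$, which is not empty, $\p_xp=0$ and $\p_xu/(2x)\le-\min\{k,1+\kappa\}<0$. This gives $(a)$.

By reflection, we only need to prove $(b)$ and $(c)$ for $x\ge0$. If $k\le1$, all four rows give $\p_xv\le0\le\p_xq$. If $k>1$, this remains true on $(\beta_+,\infty)$, where only the last two rows occur. On $(0,\beta_+)$ only the first two rows occur, and they give $\p_xq\le0\le\p_xv$. This proves $(b)$ and shows that $q(x_*)=q_+$. By $(b)$, the set $\{x\ge0: v(x)>0\}$ is either empty or an interval containing $x_*$. Since $q$ is constant on this interval, $(c)$ follows.
\end{proof}

Let $m(z):=\int_0^\infty v\,dx$.

\begin{lemma}\label{L:convex}
If $z$ is a steady state and $\tilde z\in\cZ$, then
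\[
E(\tilde z)\ge E(z)+Q(\tilde z-z)+R\,(q_+-q_-)\big(m(\tilde z)-m(z)\big).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{L:shape} gives $p(\tilde u-u)\ge p_0(\tilde u-u)$ on $\R$ and $q(\tilde v-v)\ge q_\pm(\tilde v-v)$ for $\pm x\ge0$. Insert this in \eqref{expand} and use $\int_\R(\tilde u-u)\,dx=\int_\R(\tilde v-v)\,dx=0$.
\end{proof}

\subsection{Even self-similar profiles}
For $r\ge0$ let $B_r(x):=(r^2-x^2)_+$. Then $\int_0^\infty B_r\,dx=2r^3/3$.

\begin{prop}\label{P:even}
At most one steady state is even or satisfies $v(0)>0$. If $R_\mu^0\le R_\mu<R_\mu^+$, there is an even, compactly supported steady state.
\end{prop}

\begin{proof}
If $z$ is even, then $q_+=q_-$. If $v(0)>0$, then $q_+=q(0)=q_-$ by Lemma~\ref{L:shape}~$(c)$. In both cases Lemma~\ref{L:convex} shows that $z$ is the unique minimizer of $E$ on $\cZ$.

For the second claim, put $\theta:=\eta^2/(1+\eta^2)$, so that $\theta\le k<\theta^{-2}$, and define
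\[
u:=kB_\beta,\qquad v:=B_\gamma-kB_\beta,\qquad k\beta^3:=\tfrac92R_\mu\eta^2,\qquad\gamma^3:=\tfrac92R_\mu(1+\eta^2).
\]
The masses have the required values. Since $(\beta/\gamma)^3=\theta/k$, the bounds on $k$ mean that $\beta\le\gamma$ and $k\beta^2<\gamma^2$. Thus $v(0)>0$ and $v(\beta)\ge0$. As $v$ is affine in $x^2$ on $[-\beta,\beta]$, it follows that $v\ge0$. Finally, $p=k\beta^2+R\gamma^2$ on $[-\beta,\beta]$ and $q=\gamma^2$ on $[-\gamma,\gamma]$, so \eqref{ststa} holds.
\end{proof}

\subsection{Non-symmetric self-similar profiles}
It remains to find the steady states with $v(0)=0$. By Lemma~\ref{L:shape}~$(b)$ there are none if $k\le1$, since $v$ would vanish identically. So let $k>1$, that is, $\kappa>0$. Define positive functions $b$ and $c$ on $[0,1]$ by
\begin{equation}\label{bc}
k\,b(\sigma)^2=1+\kappa+R\kappa\sigma^2,\qquad c(\sigma)^2=1+\kappa-\kappa\sigma^2 .
\end{equation}
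Then $c^2-\sigma^2=k(b^2-\sigma^2)=(1+\kappa)(1-\sigma^2)$. Hence $\sigma<b<c$ for $\sigma<1$, and $b(1)=c(1)=1$.

Given $\lambda>0$ and $\sigma\in[0,1]$, let $(\alpha,\beta,\gamma):=\lambda\,(\sigma,b(\sigma),c(\sigma))$. The \emph{half-profile} $h_{\lambda,\sigma}=(u,v)$ is defined on $[0,\infty)$ by
\begin{equation}\label{half}
u=kB_\beta-R\kappa B_\alpha,\qquad u+v=B_\gamma+\kappa B_\alpha .
\end{equation}
By \eqref{bc}, it vanishes on $[\gamma,\infty)$ and
\begin{equation}\label{half2}
h_{\lambda,\sigma}(x)=
\begin{cases}
\big((1+\kappa)(\lambda^2-x^2),\ 0\big), & 0\le x\le\alpha,\\
\big(k(\beta^2-x^2),\ (k-1)(x^2-\alpha^2)\big), & \alpha\le x\le\beta,\\
\big(0,\ \gamma^2-x^2\big), & \beta\le x\le\gamma .
\end{cases}
\end{equation}
In particular $\{v>0\}=(\alpha,\gamma)$, which is empty exactly when $\sigma=1$.

\begin{lemma}\label{L:glue}
Let $k>1$. The steady states with $v(0)=0$ are exactly the elements of $\cZ$ of the form
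\begin{equation}\label{glue}
z(x)=h_{\lambda,\sigma_\pm}(|x|)\quad\text{for }\pm x\ge0,\qquad\text{with }\lambda>0,\ \sigma_\pm\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Both halves of \eqref{glue} take the value $((1+\kappa)\lambda^2,0)$ at $x=0$. So $z$ is non-negative, Lipschitz continuous and compactly supported. By \eqref{half2} its derivatives are those listed in \eqref{table}, and \eqref{ststa} follows.

Conversely, let $z$ be a steady state with $v(0)=0$. Since $u(0)>0$, we may define $\lambda>0$ by $u(0)=(1+\kappa)\lambda^2$. Consider $x\ge0$ and let $\beta:=\beta_+$. By Lemma~\ref{L:shape}~$(b)$, either $v\equiv0$ on this half-line, and we set $\alpha:=\gamma:=\beta$, or $v$ is positive exactly on an interval $(\alpha,\gamma)$ with $0\le\alpha<\beta<\gamma$. Here $\gamma<\infty$ because $\p_xv=-2x$ on $(\beta,\gamma)$. In both cases, integrating \eqref{table} from $+\infty$ gives \eqref{half}. At $x=0$ this yields
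\[
k\beta^2-R\kappa\alpha^2=(1+\kappa)\lambda^2=\gamma^2+\kappa\alpha^2 .
\]
Since $\alpha\le\gamma$, we have $\sigma_+:=\alpha/\lambda\le1$, and then $\beta=\lambda b(\sigma_+)$ and $\gamma=\lambda c(\sigma_+)$ by \eqref{bc}. The same argument applies to $x\le0$, with the same $\lambda$.
\end{proof}

We now impose the mass constraints. By \eqref{half}, the two components of $h_{\lambda,\sigma}$ have masses $\frac23\lambda^3U(\sigma)$ and $\frac23\lambda^3V(\sigma)$, where
\[
U:=kb^3-R\kappa\sigma^3>0,\qquad V:=c^3+\kappa\sigma^3-U\ge0 .
\]
Therefore \eqref{glue} belongs to $\cZ$ if and only if
\begin{equation}\label{mass}
\lambda^3=\frac{9R_\mu\eta^2}{U(\sigma_+)+U(\sigma_-)}\qquad\text{and}\qquad W(\sigma_+)+W(\sigma_-)=0,
\end{equation}
where $W:=\eta^2V-U$. The first relation only fixes $\lambda$.

\begin{prop}\label{P:family}
If $R_\mu<R_\mu^+$, no steady state satisfies $v(0)=0$. If $R_\mu\ge R_\mu^+$, then $W$ is strictly decreasing, $\ell_+:=\min\{W(0),-W(1)\}$ is non-negative, and the steady states with $v(0)=0$ are the pairs $z_\ell$ given by \eqref{glue} with $\lambda$ as in \eqref{mass} and
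\begin{equation}\label{sigma}
\sigma_\pm=W^{-1}(\pm\ell),\qquad |\ell|\le\ell_+ .
\end{equation}
\end{prop}

\begin{proof}
As noted above, we may assume that $k>1$. From \eqref{bc} we get $kbb'=R\kappa\sigma$ and $cc'=-\kappa\sigma$. Thus, on $(0,1)$,
\begin{equation}\label{deriv}
U'=3R\kappa\sigma(b-\sigma)>0,\qquad (U+V)'=-3\kappa\sigma(c-\sigma)<0,
\end{equation}
and so $V'<0$ and $W'<0$. Moreover $U(1)=1+\kappa$, $V(1)=0$, $U(0)=(1+\kappa)^{3/2}/\sqrt k$, and $(U+V)(0)=(1+\kappa)^{3/2}$. Hence
\begin{equation}\label{ends}
W(1)=-(1+\kappa),\qquad W(0)=(1+\kappa)^{3/2}\Big(\eta^2-\frac{1+\eta^2}{\sqrt k}\Big).
\end{equation}
In particular, $W(0)$ has the sign of $R_\mu-R_\mu^+$. The second equation in \eqref{mass} says that $W(\sigma_\pm)=\pm\ell$ for some $\ell\in\R$. This is solvable exactly when $\ell$ and $-\ell$ both lie in $[W(1),W(0)]$, that is, when $|\ell|\le\min\{W(0),-W(1)\}$.
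\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
The claims on the thresholds have been proved, and by Lemma~\ref{L:sym} we may assume that $R_\mu\ge R_\mu^0$. If $R_\mu<R_\mu^+$, Propositions~\ref{P:even} and~\ref{P:family} show that there is exactly one steady state, which is even and compactly supported. The theorem then holds with $\ell_+=0$.

Let now $R_\mu\ge R_\mu^+$, and let $(F_\ell,G_\ell)$ correspond to $z_\ell$. By \eqref{ends}, $\ell_+>0$ if and only if $R_\mu>R_\mu^+$. As $\ell$ increases, $\sigma_+$ strictly decreases and $\sigma_-$ strictly increases. Since $V$ is non-negative and strictly decreasing, the function
\begin{equation}\label{m}
\ell\mapsto m(z_\ell)=\frac{6R_\mu V(\sigma_+)}{V(\sigma_+)+V(\sigma_-)}\quad\text{is strictly increasing on }\Lambda .
\end{equation}
In particular, the $z_\ell$ are pairwise distinct.

\smallskip
\noindent$(i)$--$(iii)$: By \eqref{sigma}, $z_{-\ell}$ is the reflection of $z_\ell$, so $z_0$ is even. By Proposition~\ref{P:even}, no other steady state is even or satisfies $v(0)>0$. Together with Proposition~\ref{P:family}, this gives $(i)$ and $(iii)$.

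The functions $b,c,U,W$ are continuous on $[0,1]$ and real-analytic on $(0,1)$, where $W'<0$. Also, $\sigma_\pm\in(0,1)$ for $|\ell|<\ell_+$. Hence $\sigma_\pm$, $\lambda$, and the six break points $\pm\lambda\sigma_\pm$, $\pm\lambda b(\sigma_\pm)$, $\pm\lambda c(\sigma_\pm)$ are continuous on $\Lambda$ and real-analytic in its interior. Continuity in $H^1$ follows from \eqref{half}, as $r\mapsto B_r$ is continuous with values in $H^1(0,\infty)$.

\smallskip
\noindent$(iv)$: Let $0\le\ell<\ell'\le\ell_+$. For $z_\ell$ we have $\sigma_+\le\sigma_-<1$. The last line of \eqref{half2} and Lemma~\ref{L:shape}~$(c)$ then give $q_\pm=\lambda^2c(\sigma_\pm)^2$, whence $q_+\ge q_-$. By Lemma~\ref{L:convex} and \eqref{m},
\[
E(z_{\ell'})\ge E(z_\ell)+Q(z_{\ell'}-z_\ell)>E(z_\ell).
\]
The claim on $[-\ell_+,0]$ follows by reflection.

\smallskip
\noindent$(v)$--$(vii)$: Let $\ell_+>0$. The support of $F_\ell$ is always an interval. The support of $G_\ell$ is the closure of
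\[
\big(-\lambda c(\sigma_-),-\lambda\sigma_-\big)\cup\big(\lambda\sigma_+,\lambda c(\sigma_+)\big).
\]
If $|\ell|<\ell_+$, then $\sigma_\pm\in(0,1)$ and this closure is disconnected, which is $(v)$. By reflection it remains to consider $\ell=\ell_+$. According to \eqref{Phi} and \eqref{ends},
\[
W(0)+W(1)=(1+\kappa)^{3/2}\big(\eta^2-\Phi(R_\mu)\big)
\]
has the sign of $R_\mu-R_\mu^M$. If $R_\mu\ge R_\mu^M$, then $\ell_+=-W(1)$ and $\sigma_-=1$. The left interval is empty, and $(vi)$ follows. If $R_\mu<R_\mu^M$, then $\ell_+=W(0)<-W(1)$, so $\sigma_+=0$ and $\sigma_-\in(0,1)$. Both intervals are non-empty and they are at distance $\lambda\sigma_->0$, which proves $(vii)$.
\end{proof}

\section{Asymptotic behavior in self-similar variables}\label{S:asym}

In this section $R$, $R_\mu$, and $\eta$ are again arbitrary positive numbers.

\subsection{Weak solutions}\label{S:weak}
For $(f,g)\in\cK^2$ and the corresponding $z\in\cZ$, set
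\[
\cH(z):=\int_\R(f\ln f+\Theta g\ln g)\,dx,\qquad D(z):=\int_\R\big(u|\p_xp|^2+v|\p_xq|^2\big)\,dx,
\]
the latter being defined in $[0,\infty]$ when $z\in H^1(\R,\R^2)$. A \emph{weak solution} of \eqref{RS} is a map $z:[0,\infty)\to\cZ$ which belongs to $L_2(0,T;H^1(\R,\R^2))$ for all $T>0$ and has the following two properties. First,
\begin{equation}\label{weak}
\begin{aligned}
6R_\mu\int_\R(u(t)-u(s))\,\xi\,dx&=-\int_s^t\!\!\int_\R u\,\p_xp\,\p_x\xi\,dx\,d\tau,\\
6\int_\R(v(t)-v(s))\,\xi\,dx&=-\int_s^t\!\!\int_\R v\,\p_xq\,\p_x\xi\,dx\,d\tau
\end{aligned}
\end{equation}
for $0\le s\le t$ and $\xi\in C_0^\infty(\R)$. Second, there are constants $c_0,C_0>0$ and a null set $\cN\subset(0,\infty)$ such that, for $0\le s\le t$ with $s\notin\cN$,
\begin{align}
E(z(t))+c_0\int_s^tD(z)\,d\tau&\le E(z(s)),\label{energy}\\
\cH(z(t))+c_0\int_s^t\|\p_xz\|_2^2\,d\tau&\le\cH(z(s))+C_0(t-s).\label{entropy}
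\end{align}

The convergence theorem of \cite{LM17} concerns the solutions provided by \cite[Theorem~4.1]{LM17}, which rests on \cite{LM13}. That result gives, for all initial data in $\cK^2$, a solution with the above properties, which stays even if the data are even. We use only \eqref{weak}--\eqref{entropy}.

\subsection{Convergence}
The compactness we need is time-independent.

\begin{lemma}\label{L:compact}
Let $(z_n)\subset\cZ$ be bounded in $H^1(\R,\R^2)$, with $M(z_n)$ bounded and $D(z_n)\to0$. Then there is a steady state $z$ such that, along a subsequence, $z_n\to z$ in $L_2(\R,\R^2)$ and $E(z_n)\to E(z)$.
\end{lemma}

\begin{proof}
A subsequence converges to some $z$ weakly in $H^1$ and locally uniformly. The bounds on $M(z_n)$ and $\|z_n\|_\infty$ upgrade this to convergence in $L_1\cap L_2$, and Fatou's lemma gives $z\in\cZ$. Now $u_n\p_xp_n\to u\p_xp$ in distributions, while $\|u_n\p_xp_n\|_1^2\le\|u_n\|_1D(z_n)\to0$. Hence $u\p_xp=0$. Likewise $v\p_xq=0$, so $z$ is a steady state.

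It remains to show that $M(z_n)\to M(z)$. For any $z\in\cZ\cap H^1(\R,\R^2)$ with $D(z)<\infty$, the density $e:=(u^2+R(u+v)^2)/2$ satisfies
\[
x\,(u\p_xp+Rv\p_xq)=x\,\p_xe+2x^2(R_\mu u+Rv).
\]
By the Cauchy--Schwarz inequality, the $L_1$-norm of the left-hand side is at most $C\sqrt{M(z)D(z)}$. So $x\p_xe$ and $e$ are both integrable, and therefore $xe\to0$ as $|x|\to\infty$. Integration by parts yields
\[
|2M(z)-Q(z)|\le C\sqrt{M(z)D(z)} .
\]
Applying this to $z_n$ and to the limit, we find $\lim2M(z_n)=\lim Q(z_n)=Q(z)=2M(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
\emph{Step 1: choice of times.} By \eqref{energy} with $s=0$, the energy $E(z(t))$ is bounded and $\delta_n:=\int_n^{n+2}D(z)\,d\tau\to0$. The inequalities $-x^2w-e^{-x^2}\le w\ln w\le w^2$, valid for $w\ge0$, show that $\cH(z(t))$ is bounded as well. Using \eqref{entropy} with $s\in(n-1,n)\setminus\cN$, we obtain $\int_n^{n+1}\|\p_xz\|_2^2\,d\tau\le C_1$ for all $n\ge1$. By Chebyshev's inequality there are $t_n\in(n,n+1)\setminus\cN$ such that
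\[
\|\p_xz(t_n)\|_2^2\le3C_1,\qquad D(z(t_n))\le3\delta_n .
\]
By \eqref{energy}, the sequence $E(z(t_n))$ is non-increasing, with limit $L$, say. Lemma~\ref{L:compact} shows that $(z(t_n))$ is relatively compact in $L_2$ and that each of its cluster points is a steady state of energy $L$. By Theorem~\ref{T:1}~$(iii)$ and~$(iv)$, there are at most two of them.

\smallskip
\noindent\emph{Step 2: weak convergence.} For $\xi\in C_0^\infty(\R,\R^2)$ and $t\in[n,n+2]$, \eqref{weak} and the Cauchy--Schwarz inequality give
\begin{equation}\label{slow}
\Big|\int_\R(z(t)-z(t_n))\cdot\xi\,dx\Big|\le C\|\p_x\xi\|_\infty\sqrt{\delta_n}.
\end{equation}
Suppose that there are two cluster points, and choose $\xi$ separating them. The bounded real sequence $\int_\R z(t_n)\cdot\xi\,dx$ then has exactly two cluster values. This is impossible, since its increments tend to zero by \eqref{slow}. So $z(t_n)$ converges to a steady state $z_\infty$ with $E(z_\infty)=L$. By \eqref{slow} and the energy bound, $z(t)\rightharpoonup z_\infty$ in $L_2$ as $t\to\infty$.

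\smallskip
\noindent\emph{Step 3: strong convergence.} Choose $r\ge1$ such that $z_\infty$ vanishes outside $[-r,r]$. There its pressures are $R_\mu x^2$ and $x^2$. We apply \eqref{expand} with $(z,\tilde z)=(z_\infty,z(t))$. The integral over $[-r,r]$ tends to zero by Step~2, so that
\[
E(z(t))-L=Q(z(t)-z_\infty)+\int_{\{|x|>r\}}x^2\big(R_\mu u(t)+Rv(t)\big)\,dx+o(1).
\]
Since $E(z(t))\le E(z(t_n))$ for $t\ge t_n$, the upper limit of the left-hand side is at most zero. Both non-negative terms on the right therefore tend to zero. The first gives convergence in $L_2$, and hence in $L_1((1+x^2)dx)$ on $[-r,r]$. The second gives convergence in $L_1((1+x^2)dx)$ outside $[-r,r]$.

Finally, if $z(t)$ is even for all $t$, then so is $z_\infty$, and $\ell=0$ by Theorem~\ref{T:1}~$(i)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ACCL19}
{\sc A.~Ait Hammou Oulhaj, C.~Canc\`es, C.~Chainais-Hillairet, and Ph.~Lauren\c{c}ot}, {\em Large time behavior of a two phase extension of the porous medium equation}, Interfaces Free Bound., 21 (2019), pp.~199--229; arXiv:1803.10476.

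\bibitem{CT00}
{\sc J.~A. Carrillo and G.~Toscani}, {\em Asymptotic $L^1$-decay of solutions of the porous medium equation to self-similarity}, Indiana Univ. Math. J., 49 (2000), pp.~113--142.

\bibitem{EMM12}
{\sc J.~Escher, A.-V. Matioc, and B.-V. Matioc}, {\em Modelling and analysis of the Muskat problem for thin fluid layers}, J. Math. Fluid Mech., 14 (2012), pp.~267--277.

\bibitem{JM14}
{\sc M.~Jazar and R.~Monneau}, {\em Derivation of seawater intrusion models by formal asymptotics}, SIAM J. Appl. Math., 74 (2014), pp.~1152--1173.

\bibitem{LM13}
{\sc Ph.~Lauren\c{c}ot and B.-V. Matioc}, {\em A gradient flow approach to a thin film approximation of the Muskat problem}, Calc. Var. Partial Differential Equations, 47 (2013), pp.~319--341.

\bibitem{LM17}
{\sc Ph.~Lauren\c{c}ot and B.-V. Matioc}, {\em Self-similarity in a thin film Muskat problem}, SIAM J. Math. Anal., 49 (2017), pp.~2790--2842; arXiv:1409.7329.

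\bibitem{Mu34}
{\sc M.~Muskat}, {\em Two fluid systems in porous media. The encroachment of water into an oil sand}, Physics, 5 (1934), pp.~250--264.

\bibitem{WM00}
{\sc A.~W. Woods and R.~Mason}, {\em The dynamics of two-layer gravity-driven flows in permeable rock}, J. Fluid Mech., 421 (2000), pp.~83--114.

\end{thebibliography}

\end{document}
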